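\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title{Classifying spoke subfactors using the Drinfeld center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that 4442 is the only subfactor planar algebra of index above 4 whose principal graph is a simply laced spoke with supertransitivity 4. No bound on the index or on the number of arms is assumed. We also show that there are no such planar algebras with supertransitivity 5 or 6, and that extended Haagerup is the only one with supertransitivity 7.
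\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine all spoke subfactors with supertransitivity between 4 and 7. A \emph{spoke} is a finite tree, with no multiple edges, in which exactly one vertex has valence at least 3. We name a spoke by the lengths of its arms, using exponents for repeated lengths, so that $4442=4^32$. The supertransitivity is the length of the initial arm.

Morrison and Penneys \cite{MP1} constructed a subfactor with principal graph 4442 at index $3+\sqrt5$. Our main result says that it is the only spoke of its supertransitivity, at any index above 4.

\begin{thm}\label{thm:main}
Let $P_\bullet$ be a subfactor planar algebra of index greater than $4$ whose principal graph $\Gamma$ is a spoke, with any number of arms. Let $a$ be its supertransitivity.
\begin{enumerate}
\item If $a=4$, then $P_\bullet$ is the $4442$ planar algebra.
\item The values $a=5$ and $a=6$ do not occur.
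\item If $a=7$, then $\Gamma=733$ and $P_\bullet$ is the extended Haagerup planar algebra.
\item If $a\le3$, then $\Gamma$ is $1^g$, $2^g$, $2^g1$, $3^g$, $3^g1$ or $3^g11$ for some $g$.
\end{enumerate}
\end{thm}

Nothing is assumed about the dual principal graph. The extended Haagerup subfactor \cite{BMPS} has the largest supertransitivity known among finite depth subfactors of index above 4. So a spoke subfactor outside our list would set a new record. By Bigelow and Penneys \cite{BP}, a planar algebra has jellyfish generators just past its branch point exactly when its principal graph is a spoke, where multiple edges are allowed at the center. Hence in the simply laced case, jellyfish generators of this kind at depths $5$ through $8$ give only the two known examples.

Several earlier results restrict spoke subfactors. The graph 4442 carries a unique planar algebra \cite{MP2}, which is an equivariantization of a 3333 planar algebra \cite{Iz,MP2}. Subfactor planar algebras have been classified up to index $5\frac14$ \cite{JMS,AMP}. Calegari and Guo \cite{CG} proved that for each fixed number of arms, only finitely many spokes of norm above 2 have cyclotomic norm squared, and they listed those with three arms. These results do not control the number of arms, and cyclotomicity alone cannot do so. For example, the norm squared of $4^g2$ is quadratic for every $g$.

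Our main tool is an identity for principal graphs which are trees. The spectral measure of the principal graph has mean 1. We show that if its masses are permuted by a Galois automorphism which moves the index, then the mean becomes exactly 2 (Theorem \ref{thm:tree}). For a spoke, this gives a Diophantine equation in the numbers of arms of each length. The proof combines Ostrik's description of the induced unit object \cite{O} with the Galois symmetry of the $S$-matrix \cite{CoG}. Gannon and Morrison \cite{GM} also used induction together with Galois symmetry, to compute the modular data of extended Haagerup. Our count of edges against vertices is close to Jones' count of annular multiplicities in graph planar algebras \cite{J}, and to the starting point of the classification of McKay trees \cite{AE}.

We expect that no spoke subfactor of index above 4 has $a\ge8$, but we have not proved this. The obstructions of Sections \ref{sec:trees} and \ref{sec:spokes} hold for all $a$. However, we solve the resulting equations one value of $a$ at a time, in Section \ref{sec:cases}. We also make no claim about which graphs in part (4) are realized. Apart from the cited classification in small index, the proof uses no computer calculations.

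\section{Background}

\subsection{The spectral measure}

Let $P_\bullet$ be a finite depth subfactor planar algebra with modulus $\delta>2$ and principal graph $\Gamma$. Its projections form a unitary multifusion category $\cC=\bigoplus\cC_{\pm\pm}$, generated by the strand $X\in\cC_{+-}$. The even and odd vertices of $\Gamma$ are the simple objects of $\cC_{++}$ and $\cC_{+-}$, and the edges record tensoring with a strand on the right. We write $\ip vw=\dim\Hom(v,w)$ and $x=X\bar X=1+\rho$. The Jones-Wenzl objects are $f^{(k)}$, and $D$ is the global dimension of $\cC_{++}$, which equals that of $\cC_{--}$.

The complexified fusion ring $R$ of $\cC_{++}$ has a faithful positive trace $w\mapsto\ip w1$. The \emph{spectral measure} $\mu$ is the distribution of $x$:
$$
\dim P_{k,+}=\ip{x^k}1=\sum_t t^k\mu(t).
$$
Its \emph{atoms} are the $t$ with $\mu(t)>0$. The moments are integers, so $\mu(\sigma t)=\sigma(\mu(t))$ for every automorphism $\sigma$ of $\overline\bbQ$.

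The element $\bar XX$ has the same moments as $x$. By faithfulness, the set of atoms is the spectrum of both elements. Therefore \emph{the atoms are exactly the squares of the eigenvalues of $\Gamma$}. The mass $\mu(t)$ is the squared length of the projection of the initial vertex $\star$ onto the eigenspaces for $\pm\sqrt t$. In particular, suppose $\sqrt t$ is a simple eigenvalue, with eigenvector $\xi$ normalized by $\xi(\star)=1$. Then
\begin{equation}\label{eq:mass}
1/\mu(t)=\sum_{w\text{ even}}\xi(w)^2,
\end{equation}
and for $t\neq0$ the sum over odd vertices has the same value.

We put $K=\bbQ(\delta^2)$, $h=[K:\bbQ]$ and $\Sigma=\Tr_{K/\bbQ}(\delta^2)$. The field $K$ contains the dimensions of all even vertices, and it is abelian over $\bbQ$ by \cite[Corollary 8.53]{ENO}.

\subsection{The Drinfeld center}

An object $Z$ of the center of $\cC$ has components $Z_+\in\cC_{++}$ and $Z_-\in\cC_{--}$. Taking either component is a braided equivalence onto the center of the corresponding fusion category \cite[Theorem 2.5.1]{KZ}. Let $S$ be the unitary $S$-matrix of the center. It is symmetric, and $S_{1,Z}=\dim(Z_+)/D$. We use three facts.

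\begin{enumerate}
\item[(Z1)] \cite[Proposition 2.4, Remark 2.19]{O} Summing over simple central objects, we have $\sum_Z\ip{Z_+}1Z_+=\sum_{w\text{ even}}\bar ww$, and $\sum_Z\ip{Z_+}1\ip{Z_-}1$ is the number of odd vertices.

\item[(Z2)] \cite[Theorem 2.13]{O} Write $\ip w1=\sum_\chi\chi(w)/f_\chi$, summing over the irreducible characters of $R$. For each $\chi$ there is a unique simple central object $Z^\chi$ such that every $Z_+$ acts in the representation $\chi$ by the scalar $S_{Z,Z^\chi}/S_{1,Z^\chi}$. It satisfies $S_{1,Z^\chi}=1/f_\chi$ and $\ip{Z^\chi_+}1=\chi(1)$.

\item[(Z3)] \cite{CoG}, \cite[Appendix]{ENO} For each automorphism $\sigma$ of $\overline\bbQ$, there are a simple central object $Z^\sigma$ and a sign such that $\sigma(S_{1,Z})=\pm S_{Z^\sigma,Z}$ for all simple $Z$.
\end{enumerate}

Taking $Z=1$ shows that the sign in (Z3) is $+$, since $D$ is totally positive. By (Z2), for $Z$ simple and $w$ a self-dual rational combination of even vertices,
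\begin{equation}\label{eq:mult}
\ip{Z_+}w=\sum_\chi S_{Z,Z^\chi}\,\chi(w).
\end{equation}

\subsection{Small index}

We need the following consequence of \cite{JMS,AMP,MP2}.

\begin{thm}\label{thm:small}
Up to duality, the finite depth subfactor planar algebras with index in $(4,5\frac14]$ and supertransitivity at least $4$ are $4442$, Asaeda-Haagerup, and extended Haagerup. The only spokes among their principal and dual principal graphs are $4442$ and $733$.
\end{thm}

\section{Obstructions for trees}\label{sec:trees}

In this section, $\Gamma$ is a tree with no multiple edges, and $P_\bullet$ is at least 2-supertransitive.

\subsection{Twist the spectral measure}

\begin{lem}\label{lem:inject}
Let $\gamma_+\in\cC_{++}$ and $\gamma_-\in\cC_{--}$ be invertible, with $\gamma_+X\cong X\gamma_-$. Let $Z$ be a simple central object. Unless $Z_+\cong\gamma_+$ and $Z_-\cong\gamma_-$, we have
$$
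\ip{Z_+}{\gamma_+x}\ge\ip{Z_+}{\gamma_+}+\ip{Z_-}{\gamma_-}.
$$
\end{lem}

\begin{proof}
Let $e$ be the half-braiding of $Z$, and fix an isomorphism $\beta\colon\gamma_+X\to X\gamma_-$. Send a pair of morphisms $\phi_\pm\colon\gamma_\pm\to Z_\pm$ to
$$
e_X(\phi_+\otimes1)-(1\otimes\phi_-)\beta\in\Hom(\gamma_+X,XZ_-).
$$
The target has dimension $\ip{Z_+}{\gamma_+x}$, so it suffices to consider a non-zero pair in the kernel. Then both $\phi_\pm$ are non-zero, and their images $Y_\pm$ satisfy $e_X(Y_+X)=XY_-$. Since $e_{\bar X}$ is the mate of $e_X^{-1}$, it carries $Y_-\bar X$ onto $\bar XY_+$. As $X$ generates $\cC$, the object $Y_+\oplus Y_-$ is a central subobject of $Z$. Hence $Z_\pm\cong\gamma_\pm$.
\end{proof}

\begin{thm}\label{thm:tree}
Every mass $\mu(t)$ lies in $K$. For each automorphism $\sigma$ of $\overline\bbQ$ and each $k\geq0$, the number
$$
I_k(\sigma)=\sum_t t^k\mu(\sigma t)
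$$
is an integer. Moreover, $I_1(\sigma)=1$ if $\sigma$ is trivial on $K$, and $I_1(\sigma)=2$ otherwise.
\end{thm}

\begin{proof}
The mass $\mu(t)$ is the sum of the numbers $1/f_\chi=\dim(Z^\chi_+)/D\in K$, each counted with the multiplicity of $t$ as an eigenvalue of $x$ in $\chi$. By (Z3), $S_{Z^\sigma,Z^\chi}=\sigma(1/f_\chi)$. So \eqref{eq:mult} gives $I_k(\sigma)=\ip{Z^\sigma_+}{x^k}\in\bbZ$. In particular $\ip{Z^\sigma_+}1=1$, and the same argument in $\cC_{--}$ gives $\ip{Z^\sigma_-}1=1$. If $\sigma$ is trivial on $K$, then $I_1(\sigma)=\ip x1=1$.

Suppose $\sigma$ is not trivial on $K$. We claim $Z^\sigma\ne1$. Otherwise $\sigma(D)=D$. Since $|\sigma(\dim w)|\le\dim w$ for each even vertex $w$, equality holds for all $w$. Taking $w=\rho$ gives $\sigma(\delta^2)-1=\pm(\delta^2-1)$. As $\sigma(\delta^2)\ge0$, this forces $\sigma(\delta^2)=\delta^2$, a contradiction.

The valence of an even vertex $w$ is $\ip{\bar ww}x$. So by (Z1),
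$$
\sum_Z\ip{Z_+}1\big(\ip{Z_+}x-\ip{Z_+}1-\ip{Z_-}1\big)=\#\text{edges}-\#\text{vertices}=-1.
$$
The unit object contributes $-1$. A central object with both components trivial is the unit, since its half-braiding with $X$ is a scalar, which can be removed by rescaling one component. So all other terms are non-negative by Lemma \ref{lem:inject}, and they must vanish. The term for $Z^\sigma$ gives $I_1(\sigma)=2$.
\end{proof}

\begin{defn}
An atom is \emph{extra} if it is not a Galois conjugate of $\delta^2$. We write $\bar t$ for the mean of the Galois conjugates of $t$.
\end{defn}

\begin{cor}\label{cor:average}
We have
\begin{equation}\label{eq:star}
\sum_{t\text{ extra}}\mu(t)\,(\Sigma-h\bar t\,)=\Sigma-2h+1.
\end{equation}
If $\phi\in\bbZ[t]$ vanishes at all extra atoms, and $M$ is the total mass of the conjugates of $\delta^2$, then $M\Tr_{K/\bbQ}\phi(\delta^2)$ is an integer.
\end{cor}

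\begin{proof}
Average $I_1(\sigma^{-1})=\sum_t\sigma(t)\mu(t)$ over the Galois group of the field generated by the atoms. This gives $\sum_t\bar t\mu(t)=2-1/h$, which is \eqref{eq:star} because $\Sigma=h\bar t$ for the conjugates of $\delta^2$. For the second claim, add the integers $\sum_t\phi(t)\mu(\sigma t)$ over the $h$ automorphisms of $K$.
\end{proof}

\subsection{Pass to a fixed subtree}

An invertible even vertex $\gamma$ acts on $\Gamma$ by left multiplication. Let $\Gamma^\gamma$ be the subgraph of fixed vertices.

\begin{prop}\label{prop:fixed}
The square of each non-zero eigenvalue of $\Gamma^\gamma$ is an atom.
\end{prop}

\begin{proof}
Choose an isomorphism $\gamma w\cong w$ for each fixed vertex $w$. For $w$ even, tensoring on the left with $\gamma$ then gives an operator on $\Hom(w,wy)$ which is natural in $y\in\cC_{++}$. Its trace is additive in $y$. Summing these traces over the fixed even vertices defines a linear functional $\psi$ on $R$.

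The space $\Hom(w,wx^k)$ is a direct sum of lines, one for each loop of length $2k$ at $w$. Each line is the tensor product of the one-dimensional morphism spaces attached to the steps of the loop. Our operator permutes the lines as $\gamma$ permutes the loops, and it acts on a fixed loop by a product of scalars, one for each step. The spaces for the two directions of an edge are dual to each other through an invariant pairing, so their scalars are inverse. A loop in a tree crosses each edge equally often in each direction, so the product is 1.

Thus for $k\ge1$ we have $\psi(x^k)=\frac12\sum\lambda^{2k}$, summed over the eigenvalues of $\Gamma^\gamma$. On the other hand, $k\mapsto\psi(x^k)$ is a linear combination of the sequences $t^k$ with $t$ an atom.
\end{proof}

\section{The spectrum of a spoke}\label{sec:spokes}

From now on $\Gamma$ is a spoke with central vertex $c$ and $N$ arms of lengths $\ell_i$. Put $L_i=\ell_i+1$. Let $[k]$ be the polynomial in $\lambda$ whose value at $\lambda=2\cos\theta$ is $\sin k\theta/\sin\theta$.

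Reading inward along the $i$-th arm, an eigenvector with eigenvalue $\lambda$ has values $e_i[1],e_i[2],\dots$, and its value at $c$ is $e_i[L_i]$. Applying this to the dimensions shows that $\star$ is the end of a longest arm. Let $a$ be the length of this arm, let $n=a+1$, and let $g$ be the number of arms of length $a$. We call these arms \emph{long}. The end of the $i$-th arm has dimension $[n]/[L_i]$, so the ends of the long arms form the group $G$ of invertible even vertices. Theorem \ref{thm:main} is trivial for $a=1$, so we assume $a\ge2$.

\subsection{Find the localized atoms}

We call an eigenvalue, and its square, \emph{localized} if some $[L_i]$ vanishes there. The eigenvectors then vanish at $c$. A zero of $[L_i]$ is an eigenvalue exactly when it is also a zero of $[L_j]$ for some $j\ne i$.

For $1\le j\le n/2$, put
$$
t_j=4\cos^2\frac{\pi j}n,\qquad
\alpha_j=\begin{cases}(4-t_j)/n&\text{if }t_j\ne0\\ 2/n&\text{if }t_j=0,\end{cases}\qquad
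B_j=\sum_{i\,:\,n\mid jL_i}\frac n{L_i}.
$$
The masses $\alpha_j$ at the points $t_j$ form the spectral measure $\mu_A$ of the path $A_a$. In particular $\sum\alpha_j=\sum\alpha_jt_j=1$. Note that $B_j\ge g$, with equality when $j$ is prime to $n$.

\begin{lem}\label{lem:local}
For $i\neq j$, the number $\gcd(L_i,L_j)$ divides $n$. Every localized atom is one of the $t_j$, and $\mu(t_j)=\alpha_j(1-1/B_j)$. If $g\ge2$, then $t_1\in K$.
\end{lem}

\begin{proof}
Suppose $d=\gcd(L_i,L_j)$ does not divide $n$. Then $\pm2\cos(\pi/d)$ are localized eigenvalues at which $[n]\ne0$. So their eigenvectors vanish at $\star$, although their square must be an atom. This contradiction proves the first claim, and it follows that all localized atoms are among the $t_j$.

Let $\theta=\pi j/n$. An eigenvector for $2\cos\theta$ is supported on the arms with $n\mid jL_i$. It has value $\beta_i\sin k\theta$ at distance $k$ from $c$, and the only constraint is $\sum\beta_i=0$. Its squared length is $\sum\beta_i^2L_i/2$. So the projection of $\star$ onto this eigenspace has squared length $\frac2n\sin^2\theta\,(1-1/B_j)$. If $t_j\neq0$, the eigenvalue $-2\cos\theta$ contributes the same amount. The last claim holds because $\mu(t_1)\in K$.
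\end{proof}

\subsection{Find the remaining atoms}

The other eigenvalues are simple, and they are the solutions of
\begin{equation}\label{eq:secular}
\lambda=\sum_i\frac{[\ell_i]}{[L_i]}.
\end{equation}
The right side decreases between its poles, and its largest pole is $\sqrt{t_1}$. Hence every atom other than $\delta^2$ is at most $t_1<4$.

\begin{defn}
An integer $m\ge2$ is a \emph{period} of $\Gamma$ if $2\cos(\pi/m)$ solves \eqref{eq:secular}.
\end{defn}

\begin{lem}\label{lem:period}
The extra atoms which are not localized are the conjugates of the numbers $4\cos^2(\pi/m)$, for $m$ a period. An integer $m\geq 2$ is a period if and only if it divides no $L_i$, and reducing all arm lengths modulo $m$ gives a Dynkin diagram with Coxeter number $m$. In particular, if $N\ge4$, every period divides some $\ell_i$.
\end{lem}

\begin{proof}
All conjugates of an extra atom lie in $[0,4)$, so the first claim follows from Kronecker's theorem. At $\lambda=2\cos(\pi/m)$, the ratio $[\ell]/[\ell+1]$ depends only on $\ell$ modulo $m$, and $[k]>0$ for $0<k<m$. So \eqref{eq:secular} says that the reduced graph has a positive eigenvector with eigenvalue $\lambda$.
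\end{proof}

Let $p_1,\dots,p_r$ be the squares of the distinct positive poles in \eqref{eq:secular}. Multiplying by $\lambda$ turns that equation into $t=N+\sum b_i/(t-p_i)$, where $t=\lambda^2$ and $b_i>0$. So there are $r+1$ non-localized atoms, and their sum is $N+\sum p_i$. We find $h$ and $\Sigma$ by removing those which come from periods. The arms we need contribute the following $p_i$.
$$
\begin{array}{c|c|c|c|c|c|c|c}
\ell&1&2&3&4&5&6&7\\\hline
p_i&\text{none}&1&2&\text{two, with sum }3&1,\ 3&\text{three, with sum }5&2,\ 2\pm\sqrt2
\end{array}
$$

\subsection{Restrict the arms}

By Lemma \ref{lem:local}, an arm with $L_i\nmid n$ is the only arm of its length. So it is fixed by $G$.

\begin{lem}\label{lem:dynkin}
Suppose $1\ne\gamma\in G$ and $\Gamma^\gamma$ has an edge. Then $\Gamma^\gamma$ is a Dynkin diagram whose Coxeter number either divides $n$ or is a period.
\end{lem}

\begin{proof}
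The subgraph $\Gamma^\gamma$ is connected and proper. By Proposition \ref{prop:fixed}, its norm squared is an atom less than $\delta^2$, and hence less than 4. This atom is either localized or comes from a solution of \eqref{eq:secular}.
\end{proof}

\begin{lem}\label{lem:arms}\mbox{}
\begin{enumerate}
\item If some arm has length $a-1$, then all the other arms are long.
\item If $a\ge4$ and some arm has length $a-2$, then every other arm is long or has length $1$. The end $u$ of this arm satisfies $u^2=\sum_{\gamma\in G}\gamma+(N-2)u$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, $[k]$ is evaluated at $\delta$.

(1) The end $v$ of the arm is odd and fixed by $G$. Since $[n][n-2]<[n-1]^2$,
$$
(\dim v)^2<\frac{[n]}{[n-2]}\le[3]\quad\text{and}\quad(\dim v)^2<[2]\dim v.
$$
So every non-invertible even vertex has dimension greater than $(\dim v)^2$. Hence $v\bar v=\sum_G\gamma$, and $[n]^2=g[n-1]^2$. This says that \eqref{eq:secular} already holds with only this arm and the long arms, so there are no others.

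(2) By (1), there is no arm of length $a-1$. So the even vertices of depth at least $2a-2$ are $u$, and $\gamma\rho$ and $\gamma$ for $\gamma\ne1$. Since $d=\dim u=[n]/[n-2]<[3]$, the vertex $u$ is self-dual, and $\gamma u=u=u\gamma$.

The object $uf^{(j)}$ is simple for $j\le a-2$, and it has $N-1$ distinct simple summands for $j=a-1$. Since $f^{(j)}\overline{f^{(j)}}=\sum_{i=0}^jf^{(2i)}$, the multiplicity $\ip{u^2}{f^{(2j)}}$ is $0$ for $1\le j\le a-2$, and is $N-2$ for $j=a-1$. Now $f^{(2j)}$ contains each vertex of depth $2j$ once and no deeper vertex, and it does not contain $1$ when $1\le j\le a$. Also $\ip{u^2}{\gamma\rho}=\ip u{u\rho}=0$. The formula for $u^2$ follows, and so $d=g/d+N-2$.

Finally, multiply \eqref{eq:secular} by $\delta$, and use
$$
\delta\frac{[n-1]}{[n]}=1+\frac1d,\qquad\delta^2-\delta\frac{[n-3]}{[n-2]}=d+1.
$$
The other $N-1-g$ arms must contribute $d+1-g-g/d=N-1-g$ in total. An arm of length $\ell$ contributes $1+[\ell-1]/[\ell+1]$, so they all have length 1.
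\end{proof}

\begin{lem}\label{lem:size}
Suppose $g\ge2$, $N\le g+2$ and $K\ne\bbQ(t_1)$. Then there is a conjugate $t\neq\delta^2$ of $\delta^2$ such that $\nu=g\mu(t)$ satisfies
\begin{equation}\label{eq:size}
g+1<\nu\Big(g+3+\frac1{g+1}\Big)+(1-\nu)t_1 .
\end{equation}
If $a=6$ or $a=7$, then $g\le6$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:local}, $\mu'=g\mu-(g-1)\mu_A$ is a probability measure, and some $\sigma$ fixes every $t_j$ and moves $\delta^2$. Put $t=\sigma(\delta^2)$. Theorem \ref{thm:tree} gives
$$
g+1=\sum_ss\,\mu'(\sigma s)\le\nu\delta^2+(1-\nu)t_1.
$$
Now $\delta^2$ is less than $N^2/(N-1)$, the norm squared of the star with $N$ infinite arms. This proves \eqref{eq:size}.

Write $t=4\cos^2\theta$ and $s=\sin\theta\ge\sin(\pi/n)$. At $\lambda=\sqrt t$,
$$
\sum_{k=1}^a[k]^2=\frac{2a+1-[2a+1]}{4s^2}\ge\frac{2a+1-1/s}{4s^2}\ge\frac a2,
$$
where the last step is $(1-s)(2as(1+s)-1)\ge0$. So $\nu\le4/a$ by \eqref{eq:mass}. For $a=6,7$ we have $\nu\le\frac23$ and $t_1<\frac72$, and \eqref{eq:size} gives $g<\frac{13}2+\frac2{g+1}$.
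\end{proof}

\section{Identifying the principal graphs}\label{sec:cases}

We now prove Theorem \ref{thm:main}. Throughout, $Q$ is the minimal polynomial of $\delta^2$, and $\epsilon$ is the contribution of the non-localized extra atoms to the left side of \eqref{eq:star}. Thus $\epsilon=0$ when there are no periods.

\subsection{Supertransitivity at most 3}

For $a=2$, Lemma \ref{lem:arms} leaves $2^g$ and $2^g1$. For $a=3$ it leaves $3^g2$ and $3^g1^k$, and we have $(t_1,t_2)=(2,0)$ and $\alpha_1=\alpha_2=\frac12$.

The graph $3^g2$ has no periods, so $h=3$ and $\Sigma=g+4$. Equation \eqref{eq:star} reads $(1-1/g)(g+1)=g-1$, which fails for $g\ge2$.

The graph $3^g1^k$ has a period only if $k=1$. Otherwise $h=2$, $\Sigma=g+k+2$ and $B_2=g+2k$, and \eqref{eq:star} becomes
$$
(k-2)\Big(\frac1g-\frac1{g+2k}\Big)=0.
$$
So $k\le2$. This proves part (4).

\subsection{A reduction}

By Theorem \ref{thm:small}, it remains to reach a contradiction when $4\le a\le7$ and $\delta^2>5\frac14$. \emph{We assume this from now on.}

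At $\lambda^2=5\frac14$, the numbers $r_\ell=\lambda[\ell]/[\ell+1]$ satisfy $r_{\ell+1}=\lambda^2/(\lambda^2-r_\ell)$. Hence $r_1=1$, $r_2=\frac{21}{17}$, $r_3=\frac{17}{13}$, and $r_\ell<1.35$ for all $\ell$. Our assumption says that $\sum r_{\ell_i}>5\frac14$. So $N\ge4$. Moreover, if $N=4$, then no arm has length 1, and the lengths 2 and 3 do not both occur.

\subsection{Supertransitivity 4 and 6}\label{sec:even}

Here $n$ is prime, so the numbers $L_i<n$ are pairwise coprime. If $g=1$, the only graphs with $N\ge4$ are $6421$ and $6432$, which we have just excluded. So $g\ge2$, and $K$ contains the field $\bbQ(t_1)$ of degree $a/2$.

For $\gamma\ne1$, the graph $\Gamma^\gamma$ consists of $c$ and all the arms which are not long. By Lemma \ref{lem:dynkin} it is a Dynkin diagram. Let $m$ be its Coxeter number, with $m=2$ for a single vertex. If $m$ is a period, comparing \eqref{eq:secular} for $\Gamma$ and $\Gamma^\gamma$ gives $[a]=0$ at $2\cos(\pi/m)$. So in all cases $m\mid a$ or $m=n$. This leaves the following graphs, and the reduction gives $g\ge3$ for each of them.
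$$
\begin{array}{c|c|c}
&m\mid a&m=n\\\hline
a=4&4^g,\ 4^g2&4^g3,\ 4^g21\\
a=6&6^g,\ 6^g1,\ 6^g4&6^g5,\ 6^g41,\ 6^g32
\end{array}
$$

\emph{The case $m=n$.} The arms of $\Gamma^\gamma$ have lengths $L-1$ and $L'-1$, where $L+L'=n$ and possibly $L'=1$. Equation \eqref{eq:secular} becomes
$$
[n]^2-g[a][L][L']=0.
$$
There are no periods. Indeed, a period dividing $a$ would give $[a]=[n]=0$. Any other period would leave at least three equal arms after reduction, and $D_4$ would require $a\equiv1\pmod 6$. So the polynomial above, of degree $a$ in $t$, is $Q$, and Lemma \ref{lem:size} applies. For $a=6$ it gives $g\le6$.

For $a=4$, equation \eqref{eq:mass} gives
$$
\frac1\nu=2+3t-3t^2+t^3\ \text{ for }4^g3,\qquad
\frac1\nu=\big(1+(t-1)^2\big)\Big(1+\frac{t(t-2)}{t-1}\Big)\ \text{ for }4^g21.
$$
The first expression is at least 2 for $t\geq0$. In the second, $Q(t)=0$ forces $t>2$ or $0<t<1$. The expression is clearly at least 2 if $t>2$, and it is at least $2+2t(1-t)$ if $0<t<1$. So $\nu\le\frac12$. Since $t_1<2.62$, inequality \eqref{eq:size} gives $g=3$.

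For $r\in\bbZ$, the value $Q(r)$ is the norm of an algebraic integer of $\bbQ(t_1)$. The prime $n$ is totally ramified in this field, so $Q(r)\equiv0$ or $\pm1\pmod n$. The following values violate this for all the remaining $g$.
$$
\begin{array}{c|c|l}
\Gamma&g&\\\hline
4^g3&3&Q(1)=-2\\
4^g21&3&Q(3)=-17\\
6^g5&3,\dots,6&Q(2)=1-2g,\quad Q(4)=49-36g\\
6^g41&3,\dots,6&Q(2)=1-2g,\quad Q(4)=49-60g\\
6^g32&3,\dots,6&Q(-1)=169+48g
\end{array}
$$
(The value $Q(4)$ is needed only for $g=4$.)

\emph{The case $m\mid a$.} Now $\delta^2$ is a root of $[n]-g[m-1][a]/[m]$, which has degree $a/2$ in $t$. So $K=\bbQ(t_1)$, $h=a/2$ and $\Sigma=g+n-2$. The localized atoms contribute $g-1$ to \eqref{eq:star}, whose right side is $g$. Hence $\epsilon=1$. The other extra atoms come from the zeros of $[m]$, and \eqref{eq:mass} gives their masses.
$$
\begin{array}{c|l|c}
\Gamma&\text{masses}&\epsilon\\\hline
4^g&\mu(0)=1/(2g+1)&(g+3)/(2g+1)\\
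6^g&\mu(0)=1/(3g+1)&(g+5)/(3g+1)\\
6^g1&\mu(1)=1/(2g+1)&(g+2)/(2g+1)\\
6^g4&(\mu(0),\mu(1),\mu(3))=(\frac13,\frac12,\frac16)/(g+1)&(g+2)/(g+1)
\end{array}
$$
None of these values equals 1 for $g\ge3$. Only $4^g2$ remains.

\subsection{The graphs $4^g2$}

These graphs satisfy \eqref{eq:star} for every $g$, so they need a finer argument. Put $q=g+1$ and $d=\dim\rho$. Then $d^2=qd+1$. The even vertices are $\gamma$, $\gamma\rho$, $u$ and $c=u\rho$, with dimensions $1$, $d$, $g$ and $gd$. By Lemma \ref{lem:arms},
\begin{equation}\label{eq:fusion}
u^2=\sum_{\gamma\in G}\gamma+(g-1)u,\qquad\rho^2=1+\rho+u\rho.
\end{equation}

\begin{lem}\label{lem:dual}
Each $\gamma\in G$ commutes with $\rho$, and $\gamma X\cong X\gamma_-$ for an invertible $\gamma_-$. The dual principal graph is also $4^g2$.
\end{lem}

\begin{proof}
By dimensions, $\rho G=G\rho$. So $\rho^2\gamma=\gamma'\rho^2$ for some $\gamma'\in G$. Comparing summands gives $\gamma'=\gamma$ and $\rho\gamma=\gamma\rho$.

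Thus $\ip{x\gamma}{\gamma x}=2$, so $\bar X\gamma X$ has two simple summands. For each summand $y$, the object $y\bar X$ contains $\bar X\gamma$. But $\bar X\gamma X\bar X=2\bar X\gamma+\overline{f^{(3)}}\gamma$ has only three simple summands. So one summand $\gamma_-$ satisfies $\gamma_-\bar X=\bar X\gamma$. It has dimension 1, and $\gamma X\cong X\gamma_-$.

Translating the initial arm of the dual graph by the $g$ distinct objects $\gamma_-$ gives $g$ arms of length 4, and these account for every odd vertex except $\bar Xu$. Let $c_-$ be the vertex at depth 4. The $g$ vertices at depth 5, which are $\bar Xu$ and the $\overline{f^{(3)}}\gamma$ with $\gamma\neq1$, are all adjacent to $c_-$. Finally $\ip{xu}{ux}=2$, so $\bar Xu$ has just one other neighbor. That neighbor has dimension $g\delta^2-gd=g$, so it is univalent.
\end{proof}

\begin{prop}\label{prop:even}
The number $q$ is even.
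\end{prop}

\begin{proof}
The idempotent $p=\frac1g\sum_G\gamma$ is central in $R$, and $pR$ has basis $p,p\rho,u,c$. By \eqref{eq:fusion}, $pR$ has four characters $\chi_1,\dots,\chi_4$, which send $(u,\rho)$ to
$$
(g,d),\quad(g,-1/d),\quad(-1,1),\quad(-1,-1).
$$
For a one-dimensional character, $f_\chi=\sum_w|\chi(w)|^2$. So $f_{\chi_3}=f_{\chi_4}=2q$. Put $Z=Z^{\chi_3}$ and $Z'=Z^{\chi_4}$, and let $Y$ be either of them. Then $\chi_1(Y_+)/f_{\chi_1}=\dim(Y_+)/D=1/2q$, and the same holds for the Galois conjugate $\chi_2$. So for $w$ a rational combination of $p,p\rho,u,c$, equation \eqref{eq:mult} reads
\begin{equation}\label{eq:Y}
\ip{Y_+}w=\frac{\chi_1(w)+\chi_2(w)}{2q}+S_{Y,Z}\,\chi_3(w)+S_{Y,Z'}\,\chi_4(w).
\end{equation}

Taking $w=p+u$ gives $\ip{Y_+}p+\ip{Y_+}u=1$. The first term is positive by (Z2), and the second is a non-negative integer. So $\ip{Y_+}p=1$. Taking $w=p$ for both choices of $Y$ now gives $S_{Z,Z}=S_{Z',Z'}$. Then $w=p\rho$ gives $\ip{Z_+}{p\rho}+\ip{Z'_+}{p\rho}=1$. In particular $\ip{Z_+}{p\rho}\le1$.

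Next we show that $Z$ plays the same role for the dual graph. Let $\xi\in R$ be the minimal idempotent for $\chi_3$. Then $\xi x=2\xi$, so $\xi X$ is an eigenvector of right multiplication by $\bar XX$, with eigenvalue 2. Since $\sqrt2$ is a simple eigenvalue of the dual graph $4^g2$, the dual fusion algebra acts on $\xi X$ by the counterpart $\chi_3^-$ of $\chi_3$. For every central object $W$ we have $\xi XW_-=\xi W_+X$. Therefore $\chi_3^-(W_-)=\chi_3(W_+)$, and $Z^{\chi_3^-}=Z$ by the uniqueness in (Z2). So the previous paragraph, applied to the dual graph, gives $\sum_\gamma\ip{Z_-}{\gamma_-}=g$.

Since $Z$ is not invertible, Lemma \ref{lem:inject} gives $\ip{Z_+}{\gamma\rho}\ge\ip{Z_-}{\gamma_-}$. Summing over $G$ yields $\ip{Z_+}{p\rho}\ge1$, so equality holds. Finally, \eqref{eq:Y} with $w=p\rho+c$ gives $1+\ip{Z_+}c=q/2$.
\end{proof}

By \eqref{eq:fusion}, $G$ and $u$ form a near-group category with multiplicity $|G|-1$. In such a category $G$ is cyclic \cite[Theorem A.14]{O}, and $|G|+1$ is a prime power \cite[Theorem 1.2]{Si}. So $q=2^k$ with $k\ge2$. We saw in Subsection \ref{sec:even} that $K=\bbQ(\sqrt5)$, and also $K=\bbQ(\sqrt{q^2+4})$. Hence $4^{k-1}+1$ is five times a square. Reducing modulo 8 gives $k=2$. Thus $\Gamma=4442$, whose index is less than $5\frac14$. This finishes the cases $a=4$ and $a=6$.

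\subsection{Supertransitivity 5}

Here $(t_1,t_2,t_3)=(3,1,0)$ and $(\alpha_1,\alpha_2,\alpha_3)=(\frac16,\frac12,\frac13)$. Equation \eqref{eq:star} becomes
\begin{equation}\label{eq:five}
\frac{\Sigma-3h}{6g}+\frac{\Sigma-h}{2B_2}+\frac\Sigma{3B_3}=h-1+\epsilon.
\end{equation}
By Lemma \ref{lem:arms}, $\Gamma$ is $5^g4$, $5^g31^k$ or $5^g2^k1^l$. By Lemma \ref{lem:period}, the only possible period is 5, and it occurs exactly for $5^g3$ and $5^g21$.

\emph{The graphs $5^g4$.} We have $h=5$, $\Sigma=g+8$ and $B_2=B_3=g$. So \eqref{eq:five} gives $g=1$, whereas $N\geq4$.

\emph{The graphs $5^g21$.} We have $h=1$. But for $t=(3+\sqrt5)/2$, summing over odd vertices in \eqref{eq:mass} gives $1/\mu(t)=(g-1)t+g+4$. This is irrational since $g\ge2$, which contradicts $\mu(t)\in K$.

\emph{The graphs $5^g3$.} We have $h=2$, $\Sigma=g+4$, $B_2=g$ and $B_3=g+\frac32$. For $t=(3\pm\sqrt5)/2$ we find $1/\mu(t)=(g+1)(t+1)$, so $\epsilon=1$. Now \eqref{eq:five} reads $\frac{g+1}g+\frac{g+4}{2g+3}=3$, which again forces $g=1$.

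\emph{The graphs $5^g31^k$ with $k\ge1$.} We have $h=4$, $\Sigma=g+k+7$, $B_2=g$ and $B_3=g+3k+\frac32$. By Lemma \ref{lem:dynkin}, $\Gamma^\gamma=A_5$ for each $\gamma\ne1$, so $\gamma$ fixes exactly one arm of length 1. Counting orbits gives $k=1+gr$ for an integer $r\ge0$. Then \eqref{eq:five} simplifies to
$$
4g(r^2-3r-1)+14r-13+12/g=0.
$$
So $12/g$ is an odd integer, and $g$ is 4 or 12. The resulting equations $8r^2-17r-13=0$ and $24r^2-65r-30=0$ have no integer roots.

\emph{The remaining graphs $5^g2^k1^l$.} We have $h=3$ and
$$
Q(t)=(t-l)(t-1)(t-3)-g(t^2-3t+1)-kt(t-3).
$$
Its roots satisfy $x_0>3>x_1>1>x_2>0$. Let $\sigma$ permute them cyclically, and put
$$
\Delta=(x_0-x_1)(x_0-x_2)(x_1-x_2),\qquad
q=\sum_ix_i^2-\sum_{i<j}x_ix_j\in\bbZ.
$$
The extra atoms are rational, so Theorem \ref{thm:tree} gives
$$
\sum_ix_i\big(\mu(\sigma^{\pm1}x_i)-\mu(x_i)\big)=1.
$$
These two linear equations determine the three masses up to a common additive constant, and they show that $\mu(x_i)+x_i/q$ is independent of $i$. Hence $I_2(\sigma)-I_2(\sigma^{-1})=\pm\Delta/q$, and $j=\Delta/q$ is a positive integer. Since $q=(x_0-x_1)(x_0-x_2)+(x_1-x_2)^2$, we have $j<x_1-x_2<3$.

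This puts $Q$ in the form of Shanks' simplest cubics \cite{Sh}. Write $27Q=\eta^3-3q\eta-b$, where $\eta=3t-\Sigma$ and $b\in\bbZ$. Then $27\Delta^2=4q^3-b^2$, so $(b/q)^2=4q-27j^2$. Thus $b/q=2s+3j$ and $q=s^2+3sj+9j^2$ for an integer $s$. Substituting $\eta=3\xi-s$ gives
$$
Q=\xi^3-s\xi^2-j(s+3j)\xi-j^3,\qquad\xi=t-r,\quad r=(\Sigma-s)/3.
$$
The rational number $r$ is a difference of algebraic integers, so it is an integer. Now $Q(r-j)=j^3$ and $Q(r)=-j^3$. These signs force $x_2<r-j<x_1$, so $r-j$ is 1 or 2. We compare with
$$
Q(1)=g+2k,\quad Q(2)=N+k-2\ge2,\quad Q(3)=-g,\quad Q(4)+2Q(2)=8-3g-l.
$$
If $j=1$, then $Q(2)=\pm1$, which is impossible. If $j=2$ and $r=4$, then $3g+l=0$, which is also impossible. So $j=2$ and $r=3$, and therefore $g=8$ and $k=0$. Now $\Sigma=l+12$, $B_2=8$ and $B_3=3l+8$, and \eqref{eq:five} becomes $2l^2-25l-56=0$. This has no integer roots, so $a\ne5$.

\subsection{Supertransitivity 7}

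Here $(t_1,\dots,t_4)=(2+\sqrt2,\,2,\,2-\sqrt2,\,0)$, with $\alpha_1+\alpha_3=\frac12$ and $\alpha_2=\alpha_4=\frac14$. Putting $T=\Sigma-2h$, equation \eqref{eq:star} becomes
\begin{equation}\label{eq:seven}
\frac{2T}g+\frac T{B_2}+\frac{T+2h}{B_4}=2h-4+4\epsilon.
\end{equation}
If $g\ge2$, then $\sqrt2\in K$, so $h$ is even.

By Lemmas \ref{lem:local} and \ref{lem:arms}, $\Gamma$ is $7^g6$, or $7^g51^k$, or $7^g3^k1^l$ with at most one arm of length 2 and at most one arm of length 4 added. By Lemma \ref{lem:period}, the graphs with a period are $73^k$ (period 3), $7776$ (period 6), and $7^g5$, $7^g41$, $7^g32$ (period 7).

\emph{Graphs with a period.} For $73^k$ we have $h=3$, $T=k$ and $\mu(1)=1/(k+3)$, so $\epsilon=1$. Equation \eqref{eq:seven} reads $2k+\frac{2k+6}{2k+1}=6$. This holds for the extended Haagerup graph, where $k=2$, and fails for $k\ge3$.

For $7776$ we have $h=6$, $T=0$ and $B_4=3$. So \eqref{eq:seven} requires $\mu(3)=1/6$, whereas \eqref{eq:mass} gives $\mu(3)=1/39$.

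For $7^g5$ and $7^g41$ we have $g\ge2$ and $h=3$, which is odd.

For $7^g32$ we have $h=2$. So the mass at the cubic number $t=4\cos^2(\pi/7)$ lies in $K\cap\bbQ(t)=\bbQ$. By \eqref{eq:mass},
$$
\kappa=\frac1{7\mu(t)}=\frac{g+(t-1)^{-2}}{4-t}.
$$
So the polynomial $(\kappa(t-4)+g)(t-1)^2+1$ equals $\kappa(t^3-5t^2+6t-1)$. Their derivatives at 1 are $0$ and $-\kappa$, a contradiction.

From now on there are no periods.

\emph{The graphs $7^g6$ and $7^g51^k$.} The first has $g\ge2$ and $h=7$, which is odd. The second has $h=6$, $T=g+k-1$, $B_2=g$ and $B_4=g+4k+\frac43$. By Lemma \ref{lem:dynkin}, $\Gamma^\gamma=A_7$ for each $\gamma\ne1$, so $k=1+gr$ as before. Equation \eqref{eq:seven} becomes
$$
3r+\frac{3g+3gr+36}{3g+12gr+16}=5.
$$
The left side is less than 5 for $r\le1$ and greater than 5 for $r\ge2$.

The remaining graphs are $7^g3^k1^l$ with no added arm, an arm of length 2, an arm of length 4, or both. They have $h=4,5,6,7$ respectively, and in each case
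$$
T=g+k+l-2,\qquad B_2=g+2k,\qquad B_4=g+2k+4l.
$$

\emph{The case $h>4$.} If $g\ge2$, then $h=6$. So $\Gamma^\gamma$ has an arm of length 4 and none of length 2, and its Coxeter number cannot divide 8. This contradicts Lemma \ref{lem:dynkin}. So $g=1$ and $k+l\geq1$, and \eqref{eq:seven} rearranges to
$$
h=k+l+2+\frac{l(l-k-2)}{(2k+1)(k+2l)}.
$$
If $k=0$, then $l=4$ and $h=7$. If $k\ge1$, the fraction exceeds $-1$, so $k+l\le5$. The fraction is then less than 1, so it vanishes. Hence $(k,l)=(h-2,0)$, or $(k,l)=(1,3)$ and $h=6$. This leaves five graphs.

Three of them violate Corollary \ref{cor:average} with $\phi(t)=t(t-2)$. Here $M=\frac12+\frac1{4B_2}+\frac1{4B_4}$, and counting loops of lengths 2 and 4 gives $\Tr\phi(\delta^2)=N^2-3N+\sum\ell_i$.
$$
\begin{array}{c|ccc}
\Gamma&743^4&743^52&7421^4\\\hline
M&5/9&6/11&13/17\\
\Tr\phi(\delta^2)&41&68&45
\end{array}
$$
The other two are $73332$ and $743111$. In the variable $y=t-2$, their polynomials $Q$ factor modulo 2 as follows:
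\begin{align*}
y^5-2y^4-10y^3+15y+7&\equiv(y^2+y+1)(y^3+y^2+1),\\
y^6-3y^5-10y^4+7y^3+17y^2-3y-3&\equiv(y+1)(y^5+y^2+1).
\end{align*}
In each case the two factors are irreducible of different degrees. So $K$ is not Galois over $\bbQ$, a contradiction.

\emph{The case $h=4$.} Equation \eqref{eq:seven} becomes
$$
(l-2)\Big(\frac2g+\frac1{B_2}-\frac3{B_4}\Big)+k\Big(\frac2g-\frac1{B_2}-\frac1{B_4}\Big)=0.
$$
If $l\ge2$, both large brackets are positive, so $(k,l)=(0,2)$. If $l=0$, then $k=0$ or $k=2$. If $l=1$, the equation is $k(k+1)/B_2=(3-k)(k+2)/B_4$, whose left side is too small for $k\le1$ and too large for $k\ge2$. So $\Gamma$ is one of the following graphs, with $g\ge2$. We write $\Phi=y^3+y^2-2y-1$.
$$
\begin{array}{c|c|c}
\Gamma&Q&\text{values at }y=1,\ y=-1\\\hline
7^g&y(y+2)(y^2-2)-g\Phi&g-3,\quad 1-g\\
7^g11&y^2(y^2-2)-g\Phi&g-1,\quad -1-g\\
7^g33&(y^2-2)^2-g\Phi&g+1,\quad 1-g
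\end{array}
$$
Since $T$ is the trace of an element of $\bbZ[\sqrt2]$, it is even, and hence so is $g$. The listed values are then odd norms from $\bbZ[\sqrt2]$, so they are $\pm1$ modulo 8. This gives $g\equiv2\pmod8$ for $7^g$, and $g\equiv0\pmod8$ for the other two graphs. As $N\ge4$, we get $g\ge8$, which contradicts Lemma \ref{lem:size}.

This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
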